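\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cyl}{Cyl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\ok}{\overline k}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal logarithmic pinching]{Optimal logarithmic pinching estimates for fully nonlinear curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate, and the leading constant, in the cylindrical estimates for hypersurfaces moving by a concave, one-homogeneous speed $F$. On a uniformly $(m+1)$-convex solution, the ratio of the largest principal curvature to $F$ exceeds its value on $\R^m\times S^{n-m}$ by a factor of at most $1+(m+o(1))/(2\log F)$. On embedded solutions the same holds for the inscribed curvature. For convex speeds we prove an estimate of Hamilton--Ivey type, which for mean convex mean curvature flow reads $\kappa_1\geq-(1+o(1))H/(2\log H)$. Neckpinch solutions attain these bounds. The proofs use the entropy of a conjugate heat flow in place of Stampacchia iteration.
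\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study immersions $X:M\times[0,T)\to\R^{n+1}$ of a closed, connected, oriented manifold of dimension $n\geq2$ which move by
\begin{equation}\label{CF}\tag{CF}
\partial_tX=-F\nu,\qquad F=f(\kappa_1,\dots,\kappa_n).
\end{equation}
Here $\nu$ is the unit normal and $\kappa_1\leq\dots\leq\kappa_n$ are the eigenvalues of $A=D\nu$. The speed is always \emph{admissible}: $f$ is a smooth, positive, symmetric, one-homogeneous function on an open, symmetric, convex cone $\Gamma\subset\R^n$, and its partial derivatives $\dot f^\alpha$ are positive.

\subsection{Uniform ellipticity}
Let $\z_j=(0,\dots,0,1,\dots,1)$, with $j$ zeros, be the curvature of the cylinder $\R^j\times S^{n-j}$. When $\z_j\in\Gamma$, put
\[
c_j:=1/f(\z_j)\qquad\text{and, if }j\geq1,\qquad a_j:=\dot f^1(\z_j).
\]
For the mean curvature $H$, we have $c_j=1/(n-j)$ and $a_j=1$. The notation $\Gamma_0\Subset\Gamma$ means $\overline\Gamma_0\setminus\{0\}\subset\Gamma$. Our hypothesis, for some $m\in\{0,\dots,n-1\}$, is
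\begin{equation}\label{E}\tag{$\mathrm E_m$}
\begin{gathered}
\z_m\in\Gamma,\text{ and $\kappa$ takes values in a symmetric cone $\Gamma_0\Subset\Gamma$}\\
\text{whose closure contains no $\z_j$ with $j>m$.}
\end{gathered}
\end{equation}
The last condition holds if the solution is uniformly $(m+1)$-convex, that is, if $\Gamma_0\Subset\Gamma_{m+1}$, where $\Gamma_{m+1}$ consists of the points at which every sum of $m+1$ coordinates is positive. Any solution with curvature in some $\Gamma_0\Subset\Gamma$ satisfies \eqref{E} for the largest $m$ such that $\z_m\in\Gamma$.

\subsection{One-sided curvature pinching}
Curvature estimates which improve at singularities go back to Huisken \cite{Hu}. For mean convex mean curvature flow, Huisken and Sinestrari proved the convexity estimate $\kappa_1\geq-\varepsilon H-C_\varepsilon$ \cite{HS99} (see also \cite{Wh,HK}), and they later proved a cylindrical estimate \cite{HS09}. The convexity estimate was extended to convex speeds in \cite{ALM14}. For concave speeds, following work of Brendle and Huisken \cite{BH}, Langford and Lynch \cite[Theorem 1.1]{LL} showed that uniformly $(m+1)$-convex solutions satisfy
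\begin{equation}\label{old}
\kappa_n-c_mF\leq\varepsilon F+C_\varepsilon\quad\text{for every }\varepsilon>0.
\end{equation}
Since then, Lynch \cite{Ly} has obtained convexity estimates for certain concave speeds, and the estimates have been localized \cite{La21,LM,Ch}. These results do not specify how $C_\varepsilon$ depends on $\varepsilon$, so they give no explicit rate of improvement. We find the optimal one.

\begin{theorem}\label{thm:cyl}
Let $f$ be a concave admissible speed and $X$ a solution of \eqref{CF} satisfying \eqref{E}. For every $\varepsilon>0$ there is a constant $K>1$ such that
\[
\kappa_n\leq c_mF\left(1+\frac{m+\varepsilon}{2\log F}\right)\quad\text{wherever}\quad F\geq K.
\]
\end{theorem}

\begin{remark}\label{rem}\mbox{}
\begin{itemize}
\item The coefficient $m/2$ depends neither on the speed nor on the initial hypersurface.
\item It follows that \eqref{old} holds with $\log C_\varepsilon=(mc_m+o(1))/(2\varepsilon)$ as $\varepsilon\to0$.
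\item Here and below, $K$ depends only on $n$, $f$, $\Gamma_0$, $\varepsilon$ and an upper bound $\Lambda$ for the initial values of $F$, $1/F$ and the area.
\end{itemize}
\end{remark}

The same method gives a counterpart of the Hamilton--Ivey estimate for three-dimensional Ricci flow \cite{Ha,Iv}.

\begin{theorem}\label{thm:conv}
Let $f$ be a convex admissible speed and $X$ a solution of \eqref{CF} satisfying \eqref{E} with $m\geq1$. Put $a:=\min_{1\leq j\leq m}a_j$. For every $\varepsilon>0$ there is a constant $K>1$ such that
\[
\kappa_1\geq-\frac{1+\varepsilon}{2a}\,\frac F{\log F}\quad\text{wherever}\quad F\geq K.
\]
In particular, every compact immersed mean curvature flow with $H>0$ satisfies $\kappa_1\geq-(1+\varepsilon)H/(2\log H)$ wherever $H\geq K$.
\end{theorem}

The last statement follows because $\max|A|/H$ is non-increasing under mean curvature flow.

\subsection{Inscribed curvature pinching}
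Suppose that the solution is embedded and $\nu$ points outward. The \emph{inscribed curvature} $\ok\geq\kappa_n$ at a point is the reciprocal of the radius of the largest enclosed ball touching there. For concave speeds, $\max\ok/F$ is non-increasing \cite{ALM13}. The analogue of \eqref{old} for $\ok$ is due to Brendle \cite{Br} and Langford \cite{La17} for mean curvature flow, and to Langford and Lynch \cite[Theorem 1.3]{LL} for concave speeds. It too holds with the optimal rate.

\begin{theorem}\label{thm:insc}
If the solution in Theorem \ref{thm:cyl} is embedded, then
\[
\ok\leq c_mF\left(1+\frac{m+\varepsilon}{2\log F}\right)\quad\text{wherever}\quad F\geq K,
\]
where $\Lambda$ is now also required to bound the initial values of $\ok/F$.
\end{theorem}

\subsection{Neckpinches}
For mean curvature flow, the asymptotics of non-degenerate neckpinches \cite{AV,GK,SX} show that a logarithmic error is to be expected. We construct solutions which attain our bounds for every $m\geq1$ and every concave speed which vanishes on $\partial\Gamma$. Examples of such speeds are the mean curvature, the roots $\sigma_k^{1/k}$ of the elementary symmetric polynomials, and the $k$-harmonic means.

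\begin{theorem}\label{thm:sharp}
Let $f$ be a concave admissible speed which extends continuously by zero to $\partial\Gamma$. Suppose that $\z_m\in\Gamma$, where $1\leq m\leq n-1$. Then there are a compact embedded solution of \eqref{CF}, with curvature in a cone $\Gamma_0\Subset\Gamma\cap\Gamma_{m+1}$, and a point of $M$ at which, as $t\to T$,
\[
F\to\infty,\qquad\left(\frac{\kappa_n}{c_mF}-1\right)\log F\to\frac m2,\qquad\frac{\kappa_1}F\log F\to-\frac1{2a_m}.
\]
\end{theorem}

So Theorems \ref{thm:cyl} and \ref{thm:insc} are optimal for all of these speeds when $m\geq1$, and Theorem \ref{thm:conv} is optimal for the mean curvature flow in every dimension. We do not claim optimality when $m=0$ or for nonlinear convex speeds, and we do not treat the exscribed curvature.

\subsection{The method}
Let $G$ measure the failure of pinching. We run a probability density backwards in time from a point of large curvature, using the adjoint of the linearized flow conjugated by $G$. The good gradient terms in the evolution of $F/G$ then have total integral at most $F/G$ at that point. An entropy estimate shows that the density has Fisher information at most about $m\log F$, and that it is asymptotically Gaussian along the axes of cylinders. A commutator identity bounds $\log F$ by the geometric mean of these two quantities, and this gives the result.

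The entropy argument descends from Nash \cite{Na}. Conjugate heat flows are used in related ways in \cite{HN,Ev}. The Gaussian asymptotics come from near-equality in the Cram\'er--Rao inequality. From \cite{BH,La17,LL} we take the use of $|A|$ to control gradient terms and of the Ricci identity to exclude non-cylindrical points.

\section{Preliminaries}

In Sections 2--5, $f$ is concave or convex and \eqref{E} holds. Constants $C$ depend only on $n$, $f$, $\Gamma_0$, $\Lambda$ and the parameters $s$ and $\gamma$ introduced below. Components refer to an orthonormal principal frame $e_1,\dots,e_n$ at the point in question.

Write $\dot F$ and $\ddot F$ for the derivatives of $f$ with respect to $A$. Set $\langle u,w\rangle_F:=\dot F^{\alpha\beta}u_\alpha w_\beta$, $\Delta_F:=\dot F^{\alpha\beta}\nabla_\alpha\nabla_\beta$, $|A|_F^2:=\sum\dot f^\alpha\kappa_\alpha^2$ and
\[
\Box:=\partial_t-\Delta_F-|A|^2_F.
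\]
On tensors, $\partial_t$ is the metric connection induced from $\R^{n+1}$. By \cite{An94,An07}, we have $\partial_td\mu=-FH\,d\mu$ and
\begin{gather}
\Box F=0,\qquad\Box A_{\alpha\beta}=\ddot F(\nabla_\alpha A,\nabla_\beta A),\label{evol}\\
\ddot F(V,V)=\sum\ddot f^{\alpha\beta}V_{\alpha\alpha}V_{\beta\beta}+2\sum_{\alpha<\beta}\frac{\dot f^\alpha-\dot f^\beta}{\kappa_\alpha-\kappa_\beta}V_{\alpha\beta}^2.\label{second}
\end{gather}
If $f$ is concave, the first sum in \eqref{second} and each term of the second are non-positive. If $f$ is convex, they are non-negative.

Averaging over permutations shows that $H>0$ and $\z_0,\dots,\z_m\in\Gamma$. Thus $F$, $H$, $\kappa_n$ and $|A|$ are comparable, and $\dot F$ is comparable to the metric $g$. Put $\hat A:=A/F$. Homogeneity gives $\ddot F(A,\cdot)=0$, so
\begin{equation}\label{radial}
|\nabla\dot F|\leq C|\nabla\hat A|,\qquad|\Box A|\leq CF|\nabla\hat A|^2.
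\end{equation}

\subsection{Cylindrical points}
Let $d$ be the distance from $\kappa/F$ to the set $\{c_0\z_0,\dots,c_m\z_m\}$. We say that a point is \emph{near} $\Cyl_j$ if $|\kappa/F-c_j\z_j|$ is less than a small fixed constant. At such a point, the index $i$ runs over $1,\dots,j$ and the index $p$ over $j+1,\dots,n$.

Fix a smooth function $\pi:\R\to[0,1]$, equal to $1$ near $0$, whose support is so small that it avoids $c_0,\dots,c_m$ and all possible values of $\kappa_n/F$. Define
\[
\Pi:=\pi(\hat A),\qquad P:=g-\Pi,\qquad q:=\tr P\geq1.
\]
Near $\Cyl_j$, the tensor $P$ is the projection onto the span of the $e_p$, and $q=n-j$. Up to symmetry, the only non-zero components of $\nabla P$ there are $\nabla_lP_{ip}=\nabla_lA_{ip}/(\kappa_p-\kappa_i)$. Moreover,
\[
\dot f^i=a_j+O(d),\qquad\dot f^p=\frac1{qc_j}+O(d),\qquad|A|_F^2=(c_j+O(d))F^2.
\]
Consequently, at every point,
\begin{equation}\label{alg}
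|\Pi\hat A|+|\Pi^2-\Pi|+F^{-2}\big|FH-q|A|_F^2\big|\leq Cd.
\end{equation}
For $\alpha\neq\beta$, the Codazzi equations give $\kappa_\beta\nabla_\alpha\log F=F(\nabla_\beta\hat A_{\alpha\beta}-\nabla_\alpha\hat A_{\beta\beta})$. Since $\Pi e_n=0$ and $d+q-1\leq C\max_{\beta<n}|\kappa_\beta|/F$, it follows that
\begin{equation}\label{codazzi}
|\Pi\nabla\log F|+(d+q-1)|\nabla\log F|\leq C|\nabla\hat A|.
\end{equation}
In particular, $|\nabla\log F|\leq C|\nabla\hat A|$ except near $\Cyl_{n-1}$.

The following weighted form of Walczak's formula \cite{Wa} is the source of the sharp constants.

\begin{lemma}\label{lem:W}
Let $\TT$ be a bounded $C^1$ symmetric tensor with $\TT e_\alpha=\theta_\alpha e_\alpha$. Near a cylinder, the vector field
\[
W:=\sum_{i,p}\frac{\theta_i}{\kappa_p-\kappa_i}\big(\nabla_iA_{pp}\,e_i-\nabla_pA_{ii}\,e_p\big)
\]
satisfies $\Div W=\sum_{i,p}\theta_i\kappa_i\kappa_p+O\big((|\nabla\TT|+|\nabla P|)|\nabla P|\big)$.
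\end{lemma}

\begin{proof}
By the Codazzi equations, $W^l=(\TT^{l\alpha}P^{r\beta}-P^{l\beta}\TT^{r\alpha})\nabla_rP_{\alpha\beta}$. The coefficient is skew in $l$ and $r$, so second derivatives enter $\Div W$ only through $\TT^{l\alpha}P^{r\beta}[\nabla_l,\nabla_r]P_{\alpha\beta}$. By the Gauss equation, this equals $\sum_{i,p}\theta_i\kappa_i\kappa_p$.
\end{proof}

\subsection{The inscribed curvature}
Let $f$ be concave and $X$ embedded. Then $\ok\leq\Lambda F$ by \cite{ALM13}. Recall that $\ok(x)=\sup_{y\neq x}k(x,y)$, where
\[
k(x,y):=\frac{2\langle X(x)-X(y),\nu(x)\rangle}{|X(x)-X(y)|^2}.
\]
The function $\ok$ is continuous. On the open set $\{\ok>\kappa_n\}$ the supremum is attained away from the diagonal, so $\ok$ is locally Lipschitz and semiconvex there. Put $\RR:=(\ok g-A)^{-1}$ and $\xi:=\RR\nabla\ok$. On this set the following hold in the sense of distributions (see \cite[\S2]{LL} and \cite{La17}):
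\begin{gather}
\Box\ok\leq-2\langle\nabla\ok,\xi\rangle_F,\label{kevol}\\
\tfrac12H\leq\Div(\RR\xi)-\langle\RR,\nabla_{\RR\xi}A\rangle+\tfrac12|\xi|^2\tr\RR.\label{kident}
\end{gather}
We need a substitute for \eqref{kident} where $\ok-\kappa_n$ is small.

\begin{lemma}\label{lem:xi}
Let $\Xi:=\phi(A/\ok)$, where $\phi:\R\to[0,1]$ is smooth and vanishes on $(-\infty,\frac23]$. Then, as distributions on $\{\ok>\kappa_n\}$,
\[
\tfrac16\ok^2\tr\Xi\leq\Div(\Xi\xi)+C|\xi|\big(|\xi|+|\nabla\Xi|\big).
\]
\end{lemma}

\begin{proof}
Fix $y$, and let $k=k(\cdot,y)$ and $\xi_y:=-2(X-X(y))^\top/|X-X(y)|^2$. Differentiation gives
\[
\nabla k=(kg-A)\xi_y,\qquad\nabla\xi_y=kA-\tfrac12(k^2+|\xi_y|^2)g+\xi_y\otimes\xi_y.
\]
At a point where $\ok$ is twice differentiable, choose $y$ so that $k$ touches $\ok$ from below. Then $\xi=\xi_y$ and $\nabla^2\ok\geq\nabla^2k$ at this point. Since $\Xi\RR\geq0$, we get $\tr(\Xi\nabla\xi)\geq\tr(\Xi\nabla\xi_y)$, and the inequality follows almost everywhere. The singular part of $\nabla^2\ok$ is non-negative, so it also holds distributionally.
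\end{proof}

\subsection{Pinching functions}
We treat three cases together, corresponding to Theorems \ref{thm:cyl}, \ref{thm:insc} and \ref{thm:conv}:
\begin{itemize}
\item[(I)] $f$ is concave, and $B:=A-Fg$;
\item[(II)] $f$ is concave, $X$ is embedded, and $B:=A-Fg$;
\item[(III)] $f$ is convex, and $B:=-A$.
\end{itemize}
In (I) and (II) we normalize $c_m=1$. This rescales time and changes $\log F$ by a constant, which does not affect the theorems. In all cases $\Box B\leq0$. Given $s\geq5$ and $\eta\in(0,1)$, define
\[
G_1:=\big((\eta F)^s+\tr B_+^s\big)^{1/s},\qquad S:=(B_+/G_1)^{s-1}.
\]
Let $b_\alpha$ and $\sigma_\alpha$ be the eigenvalues of $B$ and $S$ on $e_\alpha$. Then
\begin{equation}\label{sigma}
\sum\sigma_\alpha^{s/(s-1)}=1-(\eta F/G_1)^s,\qquad\tr S\leq n^{1/s}.
\end{equation}

In cases (I) and (III), put $G:=G_1$, $\lambda_1:=1$ and $\lambda_0:=0$. In case (II), let $\psi$ be the mollification of $r\mapsto\max\{1,r/(1+2/s)\}$ by an even kernel which is supported in $[-1/s,1/s]$ and non-increasing on $[0,\infty)$. Put
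\[
b_0:=\ok-F,\qquad G:=G_1\psi(b_0/G_1),\qquad\lambda_0:=\frac{\partial G}{\partial b_0},\qquad\lambda_1:=\frac{\partial G}{\partial G_1}.
\]
Then $\lambda_0,\lambda_1\in[0,1]$ and $\lambda_1+2\lambda_0\geq1$. Where $\lambda_1>0$ we have $G_1\leq G\leq(1+2\lambda_0)G_1$, and where $\lambda_0>0$ we have $\ok-\kappa_n\geq b_0-G_1\geq G/C$. In all cases $G$ is locally Lipschitz, and
\[
v:=G/F\quad\text{satisfies}\quad\eta\leq v\leq C.
\]

\begin{lemma}\label{lem:Q}
There is a function $Q\geq0$ such that $\Box G\leq-Q$ distributionally, with equality in cases (I) and (III), and which has the following properties.
\begin{itemize}
\item[(a)] $\lambda_1|\nabla S|^2+|\nabla\lambda_0|^2+|\nabla\lambda_1|^2+\lambda_0|\xi|^2\leq CQ/G$ and $\lambda_0|\nabla\ok|^2\leq CFQ$. Where $\lambda_0\leq\frac13$, also $|\nabla\log(G/G_1)|^2\leq CQ/G$.
\item[(b)] Near a cylinder,
\[
Q\geq-\lambda_1\langle S,\Box B\rangle+2\lambda_1\sum_{l,i,p}\dot f^l\,\frac{\sigma_i+\sigma_p}{\kappa_p-\kappa_i}(\nabla_lA_{ip})^2.
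\]
\item[(c)] Near a cylinder, in cases (I) and (II),
\[
Q\geq2\lambda_1\sum_{i,p}\frac{\sigma_p\dot f^i}{\kappa_p-\kappa_i}(\nabla_iA_{pp})^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\omega_{\alpha\beta}\in[0,s-1]$ be the divided difference of $r\mapsto r_+^{s-1}$ at $b_\alpha/G_1$ and $b_\beta/G_1$. Then $\nabla S_{\alpha\beta}=\omega_{\alpha\beta}\nabla(B/G_1)_{\alpha\beta}$. Now $G_1$ is a convex, one-homogeneous function of $(\eta F,B)$, and its derivative in $B$ is $S$. The chain rule therefore gives
\[
Q_1:=-\Box G_1\geq-\langle S,\Box B\rangle+G_1\sum_{\alpha,\beta}\omega_{\alpha\beta}\big|\nabla(B/G_1)_{\alpha\beta}\big|_F^2,
\]
where we have dropped a non-negative term involving $\nabla(\eta F/G_1)$. Take $Q:=Q_1$ in (I) and (III). In (II), by \eqref{kevol}, we may take
\[
Q:=\lambda_1Q_1+2\lambda_0\langle\nabla\ok,\xi\rangle_F+G_1\psi''|\nabla(b_0/G_1)|_F^2.
\]
Part (a) follows from these formulae. For its last assertion, note that $\psi'\leq\frac13$ implies $\psi'\leq\psi''$, because $\psi''$ is non-decreasing up to $1+2/s$.

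Near a cylinder, the $\sigma_i$ vanish in (I) and (II), and the $\sigma_p$ vanish in (III). Hence $\omega_{ip}/G_1=(\sigma_i+\sigma_p)/(\kappa_p-\kappa_i)$, which proves (b). For (c), keep the terms with $l=p$ in (b), and use \eqref{second} to estimate
\[
-\ddot F(\nabla_pA,\nabla_pA)\geq2\sum_i\frac{\dot f^i-\dot f^p}{\kappa_p-\kappa_i}(\nabla_pA_{ip})^2.\qedhere
\]
\end{proof}

\section{The conjugate heat flow}

Let $b$ denote $\max_{1\leq\alpha\leq n}b_\alpha$ in cases (I) and (III), and $b_0$ in case (II). Fix $s\geq5$ and $\gamma>0$. Suppose that there is a sequence of points $(x_0,t_0)$, possibly on different solutions with the same $\Gamma_0$ and $\Lambda$, at which
\[
F_0:=F(x_0,t_0)\to\infty\qquad\text{and}\qquad\frac bF\log F\geq(1+2/s)\gamma.
\]
We will prove that
\begin{equation}\label{goal}
\gamma\leq\frac{n^{1/s}m}2\quad\text{in (I) and (II)},\qquad\gamma\leq\frac{n^{1/s}}{2a}\quad\text{in (III)}.
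\end{equation}
Since $s$ is arbitrary, this proves Theorems \ref{thm:cyl}, \ref{thm:conv} and \ref{thm:insc}. We suppress the index of the sequence, and $o(1)$ refers to its limit.

Put
\[
\ell:=\log F_0,\qquad\tau:=t_0-t+F_0^{-2},\qquad Z:=X-X(x_0,t_0).
\]
The maximum principle applied to $\Box F=0$ gives $1/C\leq t_0\leq C$. For each member of the sequence, choose $\eta$ so small that
\begin{equation}\label{eta}
\eta\sup_{M\times[0,t_0]}\big(F^2+|\nabla\log F|^2\big)\leq1/\ell.
\end{equation}
Whatever this choice, $v(x_0,t_0)\geq\gamma/\ell$.

Consider the operator
\[
\LL:=\partial_t-\Delta_F-2\langle\nabla\log G,\nabla\,\cdot\,\rangle_F.
\]
It satisfies
\begin{equation}\label{rules}
\LL\frac UG=\frac{\Box U}G-\frac{U\Box G}{G^2},\qquad\LL\log u=\frac{\LL u}u+|\nabla\log u|_F^2.
\end{equation}
Let $\rho$ solve the adjoint equation
\[
\partial_t\rho-FH\rho=-\Div\big(\dot F\nabla\rho+\rho\Div\dot F-2\rho\dot F\nabla\log G\big)
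\]
backwards on $[0,t_0]$, starting from a smooth positive probability density at time $t_0$. This is a divergence form equation with bounded coefficients. It has a continuous positive weak solution with $\nabla\rho\in L^2$ \cite{LSU}, and its mass is conserved.

Write $E_t(u):=\int_Mu\rho\,d\mu_t$. Then $\frac d{dt}E_t(u)=E_t(\LL u)$, and distributional inequalities for Lipschitz functions $u$ may be integrated in the same way. We concentrate $\rho(\cdot,t_0)$ so closely about $x_0$ that
\[
E_{t_0}(1/v)\leq\ell/\gamma+1,
\]
and so that $|E_{t_0}(\log F)-\ell|$, $E_{t_0}(\log(1+F_0/F))$ and $E_{t_0}(F_0^2|Z|^2)$ are at most $1$.

For a time $t_1\in[t_0-F_0^{-2},t_0]$, to be chosen in Lemma \ref{lem:entropy}, define
\[
[u]:=\frac1\ell\int_0^{t_1}E_t(u)\,dt.
\]
Then
\begin{equation}\label{basic}
[1/(2\tau)]=1+o(1),\qquad[\Div V]=-[\langle V,\nabla\log\rho\rangle].
\end{equation}
Call a sequence of tensor fields $u$ \emph{tame} if $[|u|^2]=O(1)$, and \emph{negligible} if $[|u|^2]=o(1)$. The letters $\bb$ and $\ee$ stand for tame and negligible non-negative functions respectively. By the Cauchy--Schwarz inequality, $[\bb\ee]=o(1)$.

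\subsection{Integral estimates}
Put $\GG:=QF/G^2$.

\begin{lemma}\label{lem:budget}
For every choice of $t_1$, including $t_1=t_0$, we have $[\GG]\leq1/\gamma+o(1)$. The quantities
\[
\sqrt{Q/G},\qquad\nabla\log v,\qquad\nabla\hat A,\qquad(\eta/v)(F+|\nabla\log F|)
\]
are negligible, and $\nabla\hat A/\sqrt v$, $\nabla\log F$, $F$ and $Z/\tau$ are tame.
\end{lemma}

\begin{proof}
It suffices to take $t_1=t_0$. By \eqref{rules},
\[
\LL(1/v)\geq\GG,\qquad\LL\log(1/v)\geq Q/G+|\nabla\log v|_F^2.
\]
Integrating the first inequality bounds $[\GG]$ and gives $E_t(1/v)\leq C\ell$ for all $t$. Together with \eqref{eta} and $(\eta/v)^2\leq\eta/v$, this proves the assertion about $\eta/v$. Integrating the second gives $[Q/G+|\nabla\log v|^2]=O(\ell^{-1}\log\ell)$.

Let $U:=CF-H-|A|$ if $f$ is concave, and $U:=CF+H-|A|$ if $f$ is convex, with $C$ so large that $U\geq F$. Since $g\pm A/|A|\geq0$, \eqref{evol} gives
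\[
\Box U\geq|A|\,\big|\nabla(A/|A|)\big|_F^2\geq F|\nabla\hat A|^2/C.
\]
Hence $\LL(U/G)\geq|\nabla\hat A|^2/(Cv)$ and $\LL\log(U/G)\geq|\nabla\hat A|^2/C$. Integrating proves both assertions about $\nabla\hat A$.

By \eqref{codazzi}, to show that $\nabla\log F$ is tame we need only consider $\nabla_n\log F$ near $\Cyl_{n-1}$, in which case $m=n-1$. In case (III), Lemma \ref{lem:Q}(b) gives
\[
|\nabla_nG|\leq\eta|\nabla F|+\Big|\sum_i\sigma_i\nabla_iA_{in}\Big|\leq\eta|\nabla F|+C\sqrt{FQ}.
\]
After division by $G$, the right side is tame, so $\nabla_n\log F=\nabla_n\log G-\nabla_n\log v$ is tame. In cases (I) and (II), concavity gives $\dot f^n\geq f(\z_{n-1})=1$, and the Codazzi equations give
\begin{equation}\label{bn}
\nabla_nb_n=-(\dot f^n-1)\nabla_n\kappa_n-\sum_i\dot f^i\nabla_iA_{in}.
\end{equation}
So, by Lemma \ref{lem:Q}(a) and (b),
\[
\big|\nabla_nG+\lambda_1\sigma_n(\dot f^n-1)\nabla_n\kappa_n+\lambda_0\nabla_nF\big|\leq\eta|\nabla F|+C\sqrt{FQ}.
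\]
On the left is a combination of $\nabla_n\log G$, $\nabla_n\log\kappa_n$ and $\nabla_n\log F$, with non-negative coefficients whose sum is at least $G$. These three derivatives differ by negligible terms. Dividing by the sum of the coefficients shows that $\nabla_n\log F$ is tame.

Finally, we have
\begin{gather}
\LL\log F=|A|_F^2-|\nabla\log F|_F^2-2\langle\nabla\log v,\nabla\log F\rangle_F,\label{logF}\\
\LL\frac{|Z|^2}\tau=\frac{|Z|^2}{\tau^2}-\frac{2\tr\dot F}\tau-\frac{4\langle\nabla\log G,Z^\top\rangle_F}\tau.\label{Z}
\end{gather}
Integrating these, and using Young's inequality in the second, shows that $F$ and $Z/\tau$ are tame.
\end{proof}

\begin{lemma}\label{lem:entropy}
We can choose $t_1$ so that $\nabla\log\rho$ is tame, $E_{t_1}\big((\ell-\log F)_+\big)=o(\ell)$ and, with $w:=\log(\rho/F)$,
\begin{gather}
\big[|A|_F^2-|\nabla\log F|_F^2\big]\geq1-o(1),\label{growth}\\
\big[|\nabla w|_F^2\big]\leq n-\big[FH-|\nabla\log F|_F^2\big]+o(1).\label{fisher0}
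\end{gather}
\end{lemma}

\begin{proof}
The entropy $\NN(t):=E_t(\log\rho)$ satisfies
\begin{equation}\label{N}
\NN'=E_t\big(|\nabla\log\rho|_F^2-2\langle\nabla\log G,\nabla\log\rho\rangle_F+\langle\Div\dot F,\nabla\log\rho\rangle+FH\big).
\end{equation}
By \eqref{radial} and Lemma \ref{lem:budget}, it follows that
\begin{equation}\label{N2}
\NN'\geq C^{-1}E_t\big(|\nabla\log\rho|^2+H^2\big)-h(t),
\end{equation}
where $h\geq0$ and $\int_0^{t_0}h\,dt\leq C\ell$. The Michael--Simon inequality \cite{MS} states that $\|\rho\|_{n/(n-1)}\leq C\int(|\nabla\rho|+|H|\rho)$. With Jensen's inequality, it gives $e^{2\NN/n}\leq CE_t(|\nabla\log\rho|^2+H^2)$.

Suppose that $e^{\NN/n}\geq\ell F_0$ throughout $[t_0-F_0^{-2},t_0]$. Then
\[
-\tfrac n2\big(e^{-2\NN/n}\big)'\geq C^{-1}-(\ell F_0)^{-2}h
\]
there. Integrating yields $\frac n2\ell^{-2}\geq C^{-1}-C/\ell$, which is false for large $\ell$. So we can choose $t_1$ with $\NN(t_1)\leq n\ell+n\log\ell$. On the other hand, $\NN(0)\geq-\log\mu_0(M)\geq-C$. Now \eqref{N2} shows that $\nabla\log\rho$ is tame, and \eqref{N} then gives \eqref{fisher0}.

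Next, $u:=\log(1+F_0/F)$ satisfies
\[
\LL u=-\frac{F_0|A|_F^2}{F+F_0}+|\nabla u|_F^2-2\langle\nabla\log v,\nabla u\rangle_F\geq-CF_0F-|\nabla\log v|_F^2.
\]
Integrate over $[t_1,t_0]$, whose length is at most $F_0^{-2}$. By Lemma \ref{lem:budget} and the Cauchy--Schwarz inequality, $E_{t_1}(u)\leq1+C\sqrt\ell+o(\ell)$. This bounds $E_{t_1}((\ell-\log F)_+)$. Integrating \eqref{logF} over $[0,t_1]$ now gives \eqref{growth}.
\end{proof}

\subsection{Concentration on cylinders}
Call a sequence of Lipschitz symmetric tensors $\TT$ \emph{almost parallel} if it is uniformly bounded, $\TT$ commutes with $A$, and $\nabla\TT$ is negligible. Examples are $\hat A$, $\dot F$, $\Pi$ and $\lambda_1S$.

\begin{lemma}\label{lem:ricci}
If $\TT$ is almost parallel, with eigenvalues $\theta_\alpha$ in a common eigenframe with $A$, then $F^{-1}\kappa_\alpha\kappa_\beta(\theta_\alpha-\theta_\beta)$ is negligible. In particular, $Fd$ is negligible.
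\end{lemma}

\begin{proof}
By the Ricci and Gauss equations, $[\nabla_l,\nabla_r]\TT_{\alpha\beta}=F^2\KK_{lr\alpha\beta}$, where $\KK$ is a polynomial in $\hat A$ and $\TT$ which is skew in $l$ and $r$. Thus
\[
2\nabla_l\big(\KK^{lr\alpha\beta}\nabla_r\TT_{\alpha\beta}\big)=F^2|\KK|^2+O(\ee^2).
\]
For Lipschitz $\TT$ this holds distributionally, by approximation. So $F\KK$ is negligible, by \eqref{basic}. The first claim follows, since $F^2\KK_{\alpha\beta\alpha\beta}=\kappa_\alpha\kappa_\beta(\theta_\beta-\theta_\alpha)$. When $\TT=\hat A$, these components all vanish only at cylindrical points, and they vanish to first order there. So \eqref{E} gives $|\KK|\geq d/C$.
\end{proof}

\begin{lemma}\label{lem:fisher}
The function $d/\sqrt\tau$ is negligible, and
\begin{equation}\label{fisher}
\big[|\nabla w|_F^2\big]\leq\big[\tr\Pi/(2\tau)\big]+o(1)\leq m+o(1).
\end{equation}
\end{lemma}

\begin{proof}
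Let $\zeta:=\log(F\sqrt\tau)$. By \eqref{logF},
\[
\LL\zeta=|A|_F^2-\frac1{2\tau}-|\nabla\log F|_F^2+O(\bb\ee).
\]
Fix a large number $R$. Choose a function $h$ with $h=0$ on $[-R,\infty)$, $h'=1$ on $(-\infty,-2R]$, $0\leq h'\leq1$ and $|h''|\leq C/R$. Where $h'(\zeta)\neq0$ we have $|A|_F^2\leq1/(4\tau)$, so
\[
\big[h'(\zeta)/(4\tau)\big]\leq-\big[\LL h(\zeta)\big]+C/R+o(1).
\]
We have $h\leq0$, and $-h(\zeta)\leq(\ell-\log F)_+$ at time $t_1$. So the first term on the right is at most $o(1)$, by Lemma \ref{lem:entropy}. Hence
\begin{equation}\label{slow}
\big[\tau^{-1}1_{\{\zeta\leq-2R\}}\big]\leq C/R+o(1).
\end{equation}
Elsewhere $\tau^{-1}\leq e^{4R}F^2$. Since $Fd$ is negligible and $R$ is arbitrary, $d/\sqrt\tau$ is negligible.

Now take instead a bounded function $h$ with bounded second derivative, $0\leq h'\leq1$, and $h'=1$ on $[-2R,2R]$. By \eqref{radial} and \eqref{rules}, $\LL\hat A=O(\ee^2)$, and therefore $\LL q=O(\ee^2)$. Using \eqref{codazzi}, we find
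\[
\LL\big((q-1)h(\zeta)\big)=(q-1)h'(\zeta)\Big(|A|_F^2-\frac1{2\tau}\Big)+O(\bb\ee).
\]
The left side has average $o(1)$, since $(q-1)h$ is bounded. Moreover, $|A|_F^2\geq1/(2\tau)$ where $\zeta\geq2R$. Using \eqref{slow} and letting $R\to\infty$, we obtain
\[
\big[(q-1)|A|_F^2\big]\geq\big[(q-1)/(2\tau)\big]-o(1).
\]
Adding \eqref{growth} and using \eqref{alg} gives $[FH-|\nabla\log F|_F^2]\geq[q/(2\tau)]-o(1)$. Now \eqref{fisher} follows from \eqref{fisher0}, \eqref{basic} and $\tr\Pi=n-q\leq m+Cd$.
\end{proof}

The bound \eqref{fisher} is exactly the Fisher information of a Gaussian on the axis of a cylinder. We show next that this leaves no room for any other contribution.

\begin{proposition}\label{prop:gauss}
The restriction of $P\nabla w$ to the points near cylinders is negligible. Moreover, for every almost parallel $\TT$,
\[
\big[\langle\TT\nabla w,\nabla w\rangle_F\big]=\big[\tr(\TT\Pi)/(2\tau)\big]+o(1).
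\]
\end{proposition}

\begin{proof}
Let $N:=\dot F^{-1/2}\Pi$ and $y:=NZ^\top$. As $N$ is a smooth function of $\hat A$, we have $\nabla N=O(\ee)$ and $\LL N=O(\ee^2)$. Also $NA$ and $N\nabla\log G$ are negligible, by \eqref{alg}, \eqref{codazzi} and Lemma \ref{lem:ricci}. The identities
\[
\nabla Z^\top=g-\langle Z,\nu\rangle A,\qquad(\partial_t-\Delta_F)Z^\top=A\dot FAZ^\top
\]
therefore give
\begin{equation}\label{y}
\nabla y=N+O(|Z|\ee),\qquad\LL y=O\big((1+|Z|\bb)\ee\big).
\end{equation}
Fix $\ee$ and $\bb\geq\ee$ which dominate $\nabla\TT$ and all of the negligible and tame quantities found so far.

Let $\chi$ be a standard cut-off function of $|Z|^2/(R^2\tau)$, equal to $1$ for $|Z|\leq R\sqrt\tau$ and to $0$ for $|Z|\geq2R\sqrt\tau$. Let $1_R$ be the indicator function of the region between. By the pigeonhole principle over dyadic values, we can let $R\to\infty$ along the sequence in such a way that
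\[
R^2\big([\bb\ee]+1/\ell\big)\to0\qquad\text{and}\qquad[1_R\bb^2]\to0.
\]
Note also that $[(1-\chi^2)/\tau]\leq R^{-2}[|Z|^2/\tau^2]\to0$. By \eqref{y}, \eqref{Z} and \eqref{alg},
\[
\LL\frac{\chi^2|y|^2}\tau=\chi^2\left(\frac{|y|^2}{\tau^2}-\frac{2\tr\Pi}\tau\right)+O\big(R^2\bb\ee+1_R\bb^2\big).
\]
The average of the left side is $O(R^2/\ell)$. So the tame vector field $Y:=\chi\Pi Z^\top/\tau$ satisfies
\begin{equation}\label{Y1}
\big[\langle Y,\dot F^{-1}Y\rangle\big]=2[\tr\Pi/\tau]+o(1).
\end{equation}
Similarly, $\Div(\TT Y)=\chi\tr(\TT\Pi)/\tau+O(\bb\ee+1_R\bb^2)$. Since $\Pi\nabla\log F$ is negligible, \eqref{basic} gives
\begin{equation}\label{Y2}
\big[\langle\TT Y,\nabla w\rangle\big]=-\big[\tr(\TT\Pi)/\tau\big]+o(1).
\end{equation}
Combining \eqref{fisher}, \eqref{Y1} and the case $\TT=g$ of \eqref{Y2}, we find
\[
\Big[\big|\nabla w+\tfrac12\dot F^{-1}Y\big|_F^2\Big]\leq\big(\tfrac12-1+\tfrac12\big)[\tr\Pi/\tau]+o(1)=o(1).
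\]
The first claim follows because $PY=0$ near cylinders. The second follows from \eqref{Y2}.
\end{proof}

\section{One-sided and inscribed curvature pinching}

In this section we prove \eqref{goal} in cases (I) and (II). We first show that the inscribed curvature contributes nothing in the limit.

\begin{lemma}\label{lem:lambda}
The function $\lambda_0F$ is negligible.
\end{lemma}

\begin{proof}
Only case (II) needs proof. By Lemma \ref{lem:Q}(a), $\lambda_0\xi$ and $\nabla\lambda_0$ are negligible. Also, $\nabla A/F$ is tame and $|\nabla\ok|\leq CF|\xi|$.

Let $\phi_1$ be a cut-off function equal to $1$ on $(-\infty,\frac34]$ and to $0$ on $[\frac78,\infty)$. Test \eqref{kident} against $\lambda_0^2\phi_1(\kappa_n/\ok)F\rho$, on whose support $|\RR|\leq C/F$. After integration by parts, every term on the right is $O(\lambda_0|\xi|\bb)\rho$. Hence $\lambda_0F$ is negligible on $\{\kappa_n\leq\frac34\ok\}$.

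For the remaining set, use Lemma \ref{lem:xi} with $\phi=1$ on $[\frac34,\infty)$, and test against $\lambda_0^2\rho$. Again every term on the right is $O(\lambda_0|\xi|\bb)\rho$. Since $\tr\Xi\geq1$ on this set, the claim follows.
\end{proof}

Next we show that only points near $\Cyl_m$ with nearly equal $b_p$ matter. Put $\vartheta:=(n-m)^{-1/s}$ and
\[
D:=|\kappa/F-\z_m|+\lambda_0+\lambda_1|S-\vartheta^{s-1}P|.
\]

\begin{lemma}\label{lem:D}
Both $FD$ and $\nabla D$ are negligible.
\end{lemma}

\begin{proof}
The claim for $\nabla D$ follows from Lemmas \ref{lem:Q}(a) and \ref{lem:budget}. For $FD$, we consider three regions. Away from the cylinders, $F$ is negligible by Lemma \ref{lem:ricci}.

Near $\Cyl_j$ with $j<m$, we have $B<0$, because $c_j<c_m=1$. Thus $G_1=\eta F$, so $\lambda_1\leq C\eta/v$ and $F\leq(C\eta/v+2\lambda_0)F$. This is negligible by Lemmas \ref{lem:budget} and \ref{lem:lambda}.

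Near $\Cyl_m$, Lemma \ref{lem:ricci} with $\TT=\lambda_1S$ shows that $\lambda_1F(\sigma_n-\sigma_{m+1})$ is negligible. There $\sigma_i=0$, so \eqref{sigma} gives
\[
\lambda_1|\sigma_p-\vartheta^{s-1}|\leq C\lambda_1(\sigma_n-\sigma_{m+1})+C\eta/v.
\]
Together with Lemmas \ref{lem:budget}, \ref{lem:ricci} and \ref{lem:lambda}, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:cyl} and \ref{thm:insc}]
Let $\chi$ be a cut-off function of $D/\delta$, equal to $1$ for $D\leq\delta$ and to $0$ for $D\geq2\delta$. By Lemma \ref{lem:D}, we can let $\delta\to0$ so slowly that $\nabla\chi$ and $(1-\chi)F$ are negligible. The support of $\chi$ lies near $\Cyl_m$, so $q=n-m$ on it. Uniformly on this set,
\[
d=o(1),\quad\lambda_1=1+o(1),\quad\sigma_p=\frac{1+o(1)}{q\vartheta},\quad b_p=(\vartheta+o(1))G.
\]
By Lemma \ref{lem:Q}(b), we also have $|\nabla P|^2\leq CQ/F=Cv^2\GG$ there. The pointwise statements in the rest of the proof refer to this set.

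Let $W$ be the vector field of Lemma \ref{lem:W} with $\TT=\dot F$. Then $W/v$ is tame. Concavity gives $\sum_p\dot f^p\geq f(\z_m)=1$, so Euler's identity yields
\[
-\sum_i\dot f^i\kappa_i=\sum_p\dot f^p\kappa_p-F\geq b_{m+1}.
\]
Therefore $-v^{-1}\Div W\geq(q\vartheta-o(1))|A|_F^2-O(\bb\ee)$. Applying \eqref{basic} to $\chi W/v$ gives
\begin{equation}\label{main}
(n-m)\vartheta\big[|A|_F^2\big]\leq\big[\chi v^{-1}\langle W,\nabla\log\rho\rangle\big]+o(1).
\end{equation}
We estimate the contributions of $\Pi W$ and $PW$ separately.

By the Cauchy--Schwarz inequality and Lemma \ref{lem:Q}(c),
\[
\langle\Pi W,\nabla w\rangle^2\leq q|\nabla w|_F^2\sum_{i,p}\frac{\dot f^i(\nabla_iA_{pp})^2}{(\kappa_p-\kappa_i)^2}\leq(1+o(1))\frac{q^2\vartheta Q}{2F}|\nabla w|_F^2.
\]
Since $\Pi\nabla\log F$ is negligible, Lemmas \ref{lem:budget} and \ref{lem:fisher} give
\begin{equation}\label{flat}
\big[\chi v^{-1}\langle\Pi W,\nabla\log\rho\rangle\big]\leq(n-m)\sqrt{\frac{\vartheta m}{2\gamma}}+o(1).
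\end{equation}

We claim that
\begin{equation}\label{round}
\big[\chi v^{-1}\langle PW,\nabla\log\rho\rangle\big]\leq(n-m)\vartheta\big[|\nabla\log F|_F^2\big]+o(1).
\end{equation}
If $m\leq n-2$, then $P\nabla\log\rho$ is negligible by Proposition \ref{prop:gauss} and \eqref{codazzi}, and the claim is clear.

Suppose that $m=n-1$, so that $\vartheta=1$. Since $b_n=\sigma_n^{1/(s-1)}G_1$, Lemma \ref{lem:Q}(a) shows that $\nabla\log b_n-\nabla\log F$ is negligible. By \eqref{bn},
\[
v^{-1}\langle W,e_n\rangle=\nabla_n\log F+\frac{\dot f^n-1}G\nabla_n\kappa_n+O(\ee).
\]
The left side is tame, and Proposition \ref{prop:gauss} gives $\nabla_n\log\rho=\nabla_n\log\kappa_n+O(\ee)$. Hence
\begin{equation}\label{extra}
v^{-1}\langle PW,\nabla\log\rho\rangle=(\nabla_n\log F)^2+\frac{\dot f^n-1}{G\kappa_n}(\nabla_n\kappa_n)^2+O(\bb\ee).
\end{equation}
The first term on the right is at most $|\nabla\log F|_F^2$, because $\dot f^n\geq1$. To estimate the second, expand $r\mapsto f(r\kappa_1,\dots,r\kappa_{n-1},\kappa_n)$ about $r=1$ and evaluate at $r=0$. By homogeneity, this gives
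\[
\dot f^n-1=-\tfrac12\kappa_n\ddot f^{nn}+O(d^3).
\]
The Codazzi equations give $\nabla_nA=\nabla_n\kappa_n\,e_n\otimes e_n+O(F|\nabla P|)$. Since $-\ddot F$ is non-negative, Lemma \ref{lem:Q}(b) yields
\[
-\ddot f^{nn}(\nabla_n\kappa_n)^2\leq-2\ddot F(\nabla_nA,\nabla_nA)+CF|\nabla P|^2\leq CQ.
\]
Also $d|\nabla\log\kappa_n|\leq C|\nabla\hat A|$, by \eqref{codazzi}. So the second term in \eqref{extra} is at most $CQ/G+Cd|\nabla\hat A|^2/v$. Its average is $o(1)$, by Lemma \ref{lem:budget} and $d\leq2\delta$. This proves \eqref{round}.

Combining \eqref{main}, \eqref{flat} and \eqref{round} with \eqref{growth}, and passing to the limit, we obtain $\vartheta\leq\sqrt{\vartheta m/(2\gamma)}$. Hence $\gamma\leq m/(2\vartheta)\leq n^{1/s}m/2$, which is \eqref{goal}.
\end{proof}

\section{Asymptotic convexity}

We turn to case (III), in which $G=G_1$ and $S$ is almost parallel. All of the cylinders may now contribute. Lemma \ref{lem:Q} controls only part of $\nabla P$, so we need one more estimate.

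\begin{lemma}\label{lem:P}
For $\delta$ less than a small constant, $\big[1_{\{d\leq\delta\}}|\nabla P|^2/v\big]\leq C\delta+o(1)$, where the last term does not depend on $\delta$.
\end{lemma}

\begin{proof}
Near $\Cyl_0$ we have $\nabla P=0$. For $1\leq j\leq m$, let
\[
u:=\min\{\kappa_1+\dots+\kappa_j,\,2n\delta F\}.
\]
This is a concave, one-homogeneous function of $(A,F)$ which is non-decreasing in $A$. Since $\Box A\geq0$, we have $\Box u\geq0$ in the barrier sense. As $u$ is semiconcave, this also holds distributionally. Where $|\kappa/F-c_j\z_j|\leq\delta$, the function $u$ is smooth and
\[
\Box u\geq2\sum_{l,i,p}\frac{\dot f^l(\nabla_lA_{ip})^2}{\kappa_p-\kappa_i}\geq F|\nabla P|^2/C.
\]
Moreover, $-n\leq u/G\leq2n\delta/v$. By \eqref{rules}, $\LL(u/G)\geq\Box u/G-nQ/G$. Integrate this, use Lemma \ref{lem:budget}, and sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
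Let $\chi$ be a cut-off function of $d/\delta$, where $\delta\to0$ so slowly that $\nabla\chi$ and $(1-\chi)F$ are negligible. We work on the support of $\chi$, where $q$ is locally constant. Let $W$ be the vector field of Lemma \ref{lem:W} with $\TT=S$.

By Lemma \ref{lem:Q}, $W/v$ and $\nabla S/\sqrt v$ are tame. By Lemma \ref{lem:P}, $\nabla P/\sqrt v$ is negligible. Since $\sum_i\sigma_i\kappa_i=-G(1-(\eta/v)^s)$, Lemma \ref{lem:W} gives
\[
-(qv)^{-1}\Div W=|A|_F^2+O(\bb\ee).
\]
Applying \eqref{basic} to $\chi W/(qv)$, we obtain
\begin{equation}\label{main3}
\big[|A|_F^2\big]=\big[\chi(qv)^{-1}\langle W,\nabla\log\rho\rangle\big]+o(1).
\end{equation}

Near $\Cyl_j$ we have $\nabla G=-\sum_i\sigma_i\nabla A_{ii}+O(\eta|\nabla F|)$, and so
\[
(qv)^{-1}PW=(qc_j)^{-1}P\nabla\log F+O(\ee)=\dot FP\nabla\log F+O(\ee).
\]
By Proposition \ref{prop:gauss}, $PW$ therefore contributes at most $[|\nabla\log F|_F^2]+o(1)$ to \eqref{main3}.

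For $\Pi W$, use the terms with $l=p$ in Lemma \ref{lem:Q}(b). Since $\dot f^p(\kappa_p-\kappa_i)=(1+o(1))F/q$,
\[
\langle\Pi W,\nabla w\rangle^2\leq q\langle S\nabla w,\nabla w\rangle\sum_{i,p}\frac{\sigma_i(\nabla_pA_{ip})^2}{(\kappa_p-\kappa_i)^2}\leq(1+o(1))\frac{q^2Q}{2F}\langle S\nabla w,\nabla w\rangle.
\]
Apply Proposition \ref{prop:gauss} with $\TT=S\dot F^{-1}$. By \eqref{sigma} and Lemma \ref{lem:fisher},
\[
\big[\langle S\nabla w,\nabla w\rangle\big]=\big[\tr(S\dot F^{-1}\Pi)/(2\tau)\big]+o(1)\leq n^{1/s}/a+o(1).
\]
As $\Pi\nabla\log F$ is negligible and $[\GG]\leq1/\gamma+o(1)$, it follows that $\Pi W$ contributes at most $(n^{1/s}/(2a\gamma))^{1/2}+o(1)$ to \eqref{main3}. Comparing with \eqref{growth} gives $\gamma\leq n^{1/s}/(2a)$, which is \eqref{goal}.
\end{proof}

\section{Neckpinches}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Normalize $c_m=1$, and write $a:=a_m$. By concavity and homogeneity,
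\begin{equation}\label{tangent}
f(z)\leq a(z_1+\dots+z_m)+\frac{z_{m+1}+\dots+z_n}{n-m}\quad\text{for }z\in\Gamma.
\end{equation}
Let $\Gamma_0:=\{z\in\Gamma:\max z_\alpha<(1+\epsilon_0)f(z)\}$, where $0<\epsilon_0<1$. Since $f$ vanishes on $\partial\Gamma$, we have $\Gamma_0\Subset\Gamma$. By \eqref{tangent}, $\max z_\alpha\leq f(z)$ implies $z\in\Gamma_{m+1}$. So, by compactness, $\Gamma_0\Subset\Gamma_{m+1}$ if $\epsilon_0$ is small. The cone $\Gamma_0$ is preserved by \eqref{evol} and the maximum principle. A compact solution with curvature in $\Gamma_0$ therefore exists until $F$ becomes unbounded \cite[\S4.3]{La14}.

\smallskip
\emph{Step 1: the initial hypersurface.} Write points of $\R^{n+1}$ as $(y,z)\in\R^m\times\R^{n-m+1}$, and let $x:=|y|$. Fix a smooth radial function $\omega(y)$ which equals $x^2$ for $x\leq3$, is at most $-1$ for $x\geq5$, and has exactly one zero in $x>0$, which is simple. For $0<\delta\ll\epsilon\ll1$, let
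\[
M_0:=\{|z|^2=\epsilon^2\omega(y)+\delta^2\}.
\]
Its second fundamental form is a positive multiple of the restriction of $\operatorname{diag}(-\frac12\epsilon^2D^2\omega,I)$ to the tangent space. By eigenvalue interlacing, $\kappa$ is a multiple of a point within $O(\epsilon^2)$ of the segment from $\z_m$ to $\z_{m-1}$. This segment lies in $\Gamma_0$. So we can fix $\epsilon$ such that $\kappa\in\Gamma_0$ on $M_0$ for all small $\delta$.

The resulting maximal solution is embedded and $O(m)\times O(n-m+1)$-invariant. For a constant vector $e\in\R^{n-m+1}$ we have $\Box\langle\nu,e\rangle=0$. Hence $\langle\nu,e\rangle$ stays positive on the half $\{\langle z,e\rangle>0\}$, and the solution has the form $|z|=r(x,t)$. Writing a prime for $\partial_x$, we have
\begin{equation}\label{graph}
\partial_tr=-f\Big(-\frac{r''}{1+r'^2},\ \underbrace{-\frac{r'}x,\dots,-\frac{r'}x}_{m-1},\ \underbrace{\frac1r,\dots,\frac1r}_{n-m}\Big).
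\end{equation}
At $x=0$ we have $1/r\leq\kappa_n\leq2F$. Thus $\partial_t(r^2)\leq-1$ there, and $T\leq\delta^2$.

As $\delta\to0$, comparison with inscribed spheres shows that $r\to\epsilon x$ uniformly on $[\frac12,\frac52]\times[0,T)$. Since $H>0$,
\[
\big(r'/\sqrt{1+r'^2}\big)'\leq(m-1)/x+(n-m)/r.
\]
This one-sided bound upgrades the convergence, so that $r'\to\epsilon$ uniformly on $[1,2]\times[0,T)$. We fix $\delta$ small enough for this and for Step 3.

\smallskip
\emph{Step 2: a lower bound for the slope.} We adapt a device of Friedman and McLeod \cite{FM}. Fix $0<\gamma<1/(2a)$, and put
\[
h:=r'/x,\qquad L:=\log(K/r),\qquad\varphi(r):=\gamma/(rL).
\]
We claim that, if $K$ is large, then $h>\varphi(r)$ on $[0,1]\times[0,T)$. Note that $r\leq1$ there, so $L\geq\log K$. For large $K$ the inequality holds at $t=0$, where $h=\epsilon^2/r$, and at $x=1$, by Step 1.

Suppose that it first fails at some point. Integrating $r'\geq x\varphi(r)$ gives $x^2/2\leq r^2L/\gamma$, so $r'^2=x^2\varphi^2\leq2\gamma/L$ at this point. Moreover, with dots denoting derivatives in $r$,
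\[
h'/x\geq\varphi\dot\varphi,\qquad h''\geq\ddot\varphi r'^2+\dot\varphi r'',\qquad r''=\varphi+r'^2\dot\varphi/\varphi.
\]
Here $h'/x$ means $h''$ if $x=0$. Since $r\dot\varphi/\varphi=-1+1/L$, we get $rr''=O(1/L)$. So $r\kappa=\z_m+O(1/L)$ at this point.

Let $\alpha_1$, $\alpha_2$ and $\alpha_3$ be the sums of the partial derivatives of $f$ over the three groups of arguments in \eqref{graph}. Then $\alpha_1=a+O(1/L)$ and $\alpha_3=1+O(1/L)$. Euler's identity and differentiation of \eqref{graph} give
\begin{align*}
\partial_tr&=\frac{\alpha_1r''}{1+r'^2}+\alpha_2h-\frac{\alpha_3}r,\\
\partial_th&=\frac{\alpha_1}{1+r'^2}\left(h''+\frac{2h'}x-\frac{2hr''^2}{1+r'^2}\right)+\frac{\alpha_2h'}x+\frac{\alpha_3h}{r^2}.
\end{align*}
Since $\ddot\varphi>0$, it follows that at the point in question
\begin{align*}
\partial_t\big(h-\varphi(r)\big)&\geq2\alpha_1\varphi(\dot\varphi-r''^2)+\alpha_3\Big(\frac\varphi{r^2}+\frac{\dot\varphi}r\Big)\\
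&\geq\frac\varphi{r^2L}\big(1-2a\gamma-O(1/L)\big).
\end{align*}
This is positive for large $K$, which is a contradiction. In particular,
\begin{equation}\label{neck}
rr''\geq\gamma/\log(K/r)\quad\text{at }x=0.
\end{equation}

\smallskip
\emph{Step 3: the neck pinches at time $T$.} For a smooth vector field $V$ on $\R^{n+1}$, the function $u:=\langle V,\nu\rangle$ satisfies
\begin{equation}\label{V}
(\partial_t-\Delta_F)u\geq|A|_F^2u-C_V(1+F).
\end{equation}
Let $V$ extend the unit normal of the part $\{x\geq\frac12\}$ of the limiting initial hypersurface with $\delta=0$. Where $u\geq\frac12$, the right side of \eqref{V} is bounded below independently of $\delta$. By Step 1, $u$ is close to $1$ on the parabolic boundary of $\{x\geq1\}$. Since $T\leq\delta^2$, we get $u\geq\frac12$ on $\{x\geq1\}$ when $\delta$ is small.

Suppose that $r(0,t)\geq r_0>0$ for all $t<T$. By Step 2, $r\geq r_0$ and $r'\geq0$ on $[0,1]$. At a positive interior maximum of $r'$, \eqref{graph} gives $\partial_tr'\leq Cr'/r_0^2$. So $r'$ is bounded on $[0,2]\times[0,T)$, and $\langle(0,z),\nu\rangle$ has a positive lower bound on $\{x\leq2\}$.

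Patching $(0,z)$ to $V$ over $1\leq x\leq2$, we obtain a new field for which $u\geq2c>0$ everywhere. We now argue as Tso does in \cite{Ts}. At a spatial maximum of $F/(u-c)$, \eqref{V} gives
\[
\partial_t\log\frac F{u-c}\leq\frac{-c|A|_F^2+C(1+F)}{u-c},
\]
which is negative when $F$ is large. So $F$ is bounded, contradicting the maximality of $T$. Since $r(0,t)$ is decreasing, it tends to $0$.

\smallskip
\emph{Step 4: conclusion.} At $x=0$ we have $\kappa_1=\dots=\kappa_m=-r''$ and $\kappa_{m+1}=\dots=\kappa_n=1/r$. By \eqref{tangent},
\[
\kappa_n-F\geq-am\kappa_1>0.
\]
So Theorem \ref{thm:cyl} gives $rF\to1$. Since $\gamma<1/(2a)$ was arbitrary, \eqref{neck} yields
\[
\frac m2\leq\liminf_{t\to T}\frac{-am\kappa_1}F\log F\leq\limsup_{t\to T}\frac{\kappa_n-F}F\log F\leq\frac m2,
\]
where the last inequality is again Theorem \ref{thm:cyl}. Both limits in the theorem follow.
\end{proof}

\end{document}
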